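\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\gs}{\sigma}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{qu}[equation]{Question}

\begin{document}

\title{One-sided ampleness of sheaf bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many noncommutative graded rings are section rings of ample sequences of sheaf
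bimodules. For the powers of an invertible bimodule, left and right ampleness agree.
The sequence which defines a geometric idealizer is always right ample, and Sierra
left open when it is left ample.

We show that in every positive characteristic this sequence can fail to be left
ample, even for a smooth subvariety of a smooth variety and for every polarization.
We also construct, in characteristic zero as well, a bimodule on a threefold which is
locally free of rank six on both sides and is ample on only one side. On the other
hand, we give a left-right symmetric numerical criterion for the ampleness of any
finite direct sum of invertible bimodules.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Since the work of Artin and Van den Bergh \cite{AV}, a standard way to study a
noncommutative graded ring has been to write it as the ring of sections of an algebra
of bimodules on a commutative projective scheme. Information passes from the scheme to
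the ring by means of a Serre vanishing condition, again called ampleness
\cite{VdB}. This condition comes in two versions, one for right modules and one for
left modules.

Let $X$ be a projective scheme over an algebraically closed field $k$. A
\emph{bimodule} is a coherent sheaf $\M$ on $X\times X$ whose support is finite over
both factors. It acts on a coherent sheaf $\F$ from either side, by
\[
\F\otimes\M=\pr_{2*}(\pr_1^*\F\otimes\M),\qquad
\M\otimes\F=\pr_{1*}(\M\otimes\pr_2^*\F).
\]
A sequence $\{\M_n\}$ of bimodules is \emph{right ample} if, for each coherent $\F$ and
all $n\gg0$, the sheaf $\F\otimes\M_n$ is globally generated and has no higher
cohomology. It is \emph{left ample} if the same holds for $\M_n\otimes\F$. We call $\M$
right or left ample if the sequence $\{\M^{\otimes n}\}$ is so.

For an automorphism $\gs$ and a coherent sheaf $\G$, put $\G_\gs=(1,\gs)_*\G$. Then
\[
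\F\otimes\G_\gs=\gs_*(\F\otimes\G),\qquad \G_\gs\otimes\F=\G\otimes\gs^*\F.
\]
The \emph{invertible} bimodules are the $\LL_\gs$ with $\LL$ an invertible sheaf. The
$n$th power of $\LL_\gs$ is $(\LL_n)_{\gs^n}$, where
\[
\LL_n=\LL\otimes\gs^*\LL\otimes\dots\otimes(\gs^{n-1})^*\LL .
\]
Keeler proved that $\LL_\gs$ is right ample exactly when it is left ample \cite{Ke1};
one then says that $\LL$ is $\gs$-\emph{ample}. He extended this to noetherian base
rings \cite{Ke2} and to commuting families of invertible bimodules \cite{Ke3}. Keeler
and Retert showed that the symmetry can fail if $\gs$ is a finite endomorphism of
degree greater than one \cite{KR}. Their bimodules have different ranks on the two
sides.

This leaves the non-invertible bimodules whose two ranks agree. The simplest of these
come from idealizers, which were studied by Rogalski \cite{R} and, in general, by
Sierra \cite{Si}. Given a $\gs$-ample $\LL$ and a closed subscheme $Z$ with ideal
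sheaf $\I$, consider the ring
\[
R=k\oplus\bigoplus_{n\geq1}H^0(X,\I\otimes\LL_n).
\]
Its bimodules $(\I\otimes\LL_n)_{\gs^n}$ form a right ample sequence, directly from the
definition. Sierra proved left ampleness under a transversality hypothesis on the
translates of $Z$, and recorded in \cite[\S6]{Si} that it is not known when the
sequence is left ample in general. The first thing to decide is

\begin{qu}\label{qu:ideal}
Is the sequence $\{(\I\otimes\LL_n)_{\gs^n}\}$ always left ample?
\end{qu}

We show that the answer is no.

\begin{theorem}[See $\S$\ref{S:ideal}]\label{th:ideal}
Let $k$ have characteristic $p>0$. There are a smooth projective variety $X$, an
automorphism $\gs$ for which every ample invertible sheaf is $\gs$-ample, a smooth
irreducible subvariety $Z$ with ideal sheaf $\I$, and a closed subscheme $W$, with the
following property. For each $\gs$-ample $\LL$ there is an integer $\ell>0$ such that
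\[
\dim H^1\bigl(X,\I\otimes\LL_n\otimes(\gs^n)^*\OO_W\bigr)\geq\binom{n^2-\ell n}{3}
\]
for all large powers $n$ of $p$. Thus $\{(\I\otimes\LL_n)_{\gs^n}\}$ is right ample and
is not left ample.

If $k$ is not algebraic over $\mathbb F_p$, one may also arrange that each $\gs$-orbit
meets $Z$ at most once.
\end{theorem}

The proof uses supersingular elliptic curves. We do not know the answer to
Question~\ref{qu:ideal} in characteristic zero, apart from low-dimensional cases such
as those of Proposition~\ref{prop:low}.

The bimodules above have rank one but are not locally free. It is natural to keep
local freeness instead and allow higher rank. Here the symmetry fails in
characteristic zero too.

\begin{theorem}[See $\S$\ref{S:free}]\label{th:free}
Suppose that $k$ is not algebraic over a finite field. There are an elliptic curve $E$
and a bimodule $\M$ on $X=E\times E\times\PP^1$ such that:
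\begin{enumerate}
\item $\M$ is locally free of rank $6$ on each side.
\item $\M$ is right ample.
\item $\M$ is not left ample. Neither is $\M\otimes\LL_{\mathrm{id}}$, for any
invertible sheaf $\LL$.
\end{enumerate}
\end{theorem}

The construction depends on a positive result, which extends the criterion of
\cite{Ke1} to invertible bimodules that need not commute. Recall that an automorphism
is \emph{quasi-unipotent} if its eigenvalues on the group $N^1(X)$ of numerical classes
of invertible sheaves are roots of unity.

\begin{theorem}[See $\S$\ref{S:split}]\label{th:split}
Let $\M=\bigoplus_j(\LL^{(j)})_{\gs_j}$ be a finite direct sum of invertible bimodules.
Write $\M^{\otimes n}=\bigoplus_w(\LL^{(w)})_{\gs_w}$, where $w$ runs over the words of
length $n$ in the indices $j$. The following are equivalent:
\begin{enumerate}
\item\label{sp1} $\M$ is right ample.
\item\label{sp2} $\M$ is left ample.
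\item\label{sp3} Every element of the group generated by the $\gs_j$ is quasi-unipotent,
and for some $m>0$ the sheaf $\LL^{(w)}$ is ample for all words $w$ of length $m$.
\end{enumerate}
\end{theorem}

\section{Reductions}\label{S:red}

All schemes are projective over $k$ unless we say otherwise. When only ampleness is at
issue, we write invertible sheaves additively. We refer to \cite{La} for Kleiman's
criterion and Castelnuovo--Mumford regularity, to \cite{M} for abelian varieties, and
to \cite{VdB} for the formalism of bimodules.

If $\alpha,\beta\colon\Gamma\to X$ are finite and $\N$ is coherent on $\Gamma$, then
$\M=(\alpha,\beta)_*\N$ is a bimodule, and
\[
\F\otimes\M=\beta_*(\alpha^*\F\otimes\N),\qquad
\M\otimes\F=\alpha_*(\N\otimes\beta^*\F).
\]
The tensor product of two such bimodules is obtained in the same way from the fiber
product of the two correspondences. Exchanging the factors of $X\times X$ gives the
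\emph{transpose} of a bimodule. Transposition reverses tensor products and exchanges
left and right ampleness. The transpose of $\LL_\gs$ is $(\gs_*\LL)_{\gs^{-1}}$.

We will need two results of Keeler. The first rests on Fujita's vanishing theorem.

\begin{lemma}\label{lem:seq}\cite[Theorem~1.3]{Ke2}
For a sequence $\{\N_i\}$ of invertible sheaves on $X$, the following are equivalent:
\begin{enumerate}
\item For each coherent $\F$, the higher cohomology of $\F\otimes\N_i$ vanishes for
$i\gg0$.
\item For each coherent $\F$, the sheaf $\F\otimes\N_i$ is globally generated for
$i\gg0$.
\item For each invertible sheaf $D$, the class $\N_i-D$ is ample for $i\gg0$.\qed
\end{enumerate}
\end{lemma}

Such a sequence is called an \emph{ample sequence}.

\begin{theorem}\label{th:Keeler}\cite[Theorems~1.2, 1.3]{Ke1}
The bimodule $\LL_\gs$ is right ample if and only if it is left ample, and this holds
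if and only if $\gs$ is quasi-unipotent and $\LL_m$ is ample for some $m>0$.\qed
\end{theorem}

The automorphisms in both of our examples are covered by

\begin{lemma}\label{lem:shear}
Let $A$ be an abelian variety and $\nu$ an endomorphism with $\nu^2=0$. Any translate
$\gs$ of $1+\nu$ is quasi-unipotent.
\end{lemma}
\begin{proof}
The map $\gs^n$ is a translate of $1+n\nu$, and translations act trivially on $N^1(A)$.
By the theorem of the cube, the class $(1+n\nu)^*D$ is a polynomial in $n$. So all
eigenvalues of the invertible integer matrix $\gs^*$ have absolute value at most $1$.
They are roots of unity by Kronecker's theorem.
\end{proof}

Finally, right ampleness can be tested on a small class of sheaves.

\begin{lemma}\label{lem:test}
Let $\M$ be locally free on both sides, and let $\mathcal S$ be a class of coherent
sheaves such that:
\begin{enumerate}
\item\label{t1} For each coherent $\F$, some $\F\otimes\M^{\otimes m}$ is a quotient of
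a finite direct sum of members of $\mathcal S$.
\item\label{t2} For each $\G\in\mathcal S$ and $n\gg0$, the sheaf
$\G\otimes\M^{\otimes n}$ is globally generated and has no higher cohomology.
\end{enumerate}
Then $\M$ is right ample.
\end{lemma}
\begin{proof}
Given $\F$, choose an exact sequence
$0\to\mathcal K\to\G\to\F\otimes\M^{\otimes m}\to0$ with $\G$ a finite direct sum of
members of $\mathcal S$. It stays exact on applying $-\otimes\M^{\otimes n}$. Hence
$\F\otimes\M^{\otimes(m+n)}$ is globally generated for $n\gg0$, and for $i>0$ its $i$th
cohomology embeds in $H^{i+1}(X,\mathcal K\otimes\M^{\otimes n})$. The vanishing now
follows for all $\F$ by descending induction on $i$.
\end{proof}

\section{The split case}\label{S:split}

We first show that sums of pullbacks of an ample class diverge at a rate independent
of the word along which they are taken.

\begin{lemma}\label{lem:diverge}
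Let $S$ be a finite set of automorphisms of $X$ such that all products of elements of
$S$ are quasi-unipotent.
\begin{enumerate}
\item\label{d1} Every element of the group generated by $S$ is quasi-unipotent.
\item\label{d2} Let $H,D\in N^1(X)_{\mathbb R}$, with $H$ ample. There is an $n_0$ such
that, for all $n\geq n_0$ and $\tau_1,\dots,\tau_n\in S$, the class
\[
\sum_{i=0}^{n-1}\gamma_i^*H-D,\qquad\text{where }\gamma_0=1\text{ and }
\gamma_i=\tau_i\cdots\tau_1,
\]
is ample.
\end{enumerate}
\end{lemma}
\begin{proof}
Let automorphisms act by pushforward on the lattice $N_1(X)$ of curve classes, and let
$\rho$ be its rank. Only finitely many roots of unity have degree at most $\rho$ over
$\mathbb Q$. So there is an $m>0$ such that $(g^m-1)^\rho=0$ for all $g$ in the monoid
of matrices generated by $S$. The Zariski closure $G$ of this monoid in
$\mathrm{GL}(N_1(X)_{\mathbb C})$ is a closed submonoid, hence a subgroup, and it
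satisfies the same identity. This proves (\ref{d1}).

The characteristic polynomial takes finitely many values on $G$. It is therefore
constant on the identity component $G^\circ$, so $G^\circ$ is unipotent. By Kolchin's
theorem, $G^\circ$ is upper unitriangular in some basis. The last nonzero coordinate of
a nonzero vector is then constant on its $G^\circ$-orbit. Each $G$-orbit is a finite
union of $G^\circ$-orbits. Thus no $G$-orbit of a nonzero vector accumulates at $0$.

Let $K$ be the set of classes $z$ in the closed cone of curves with $(H.z)=1$. It is
compact, so $(D.z)\leq c$ on $K$ for some $c$. Suppose that (\ref{d2}) fails. By
Kleiman's criterion, there are arbitrarily long words, each with a class $z\in K$,
such that
\[
\sum_{i=0}^{n-1}(H.\gamma_{i*}z)\leq c .
\]
All terms are nonnegative. Pass to a subsequence along which the classes converge and
each letter of the word is eventually constant. We obtain an infinite word and
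$z\in K$ with $\sum_{i\geq0}(H.\gamma_{i*}z)\leq c$. Since $K$ is bounded, this forces
$\gamma_{i*}z\to0$, a contradiction.
\end{proof}

One may subtract fixed classes at both ends of the word at once.

\begin{cor}\label{cor:ends}
In Lemma~\ref{lem:diverge}, let $D'$ be a further class. Then
\[
\sum_{i=0}^{n-1}\gamma_i^*H-D-\gamma_n^*D'
\]
is ample for all sufficiently long words.
\end{cor}
\begin{proof}
Put $\Delta=\sum_{i=0}^{n-1}\gamma_i^*H$ and
$\delta_j=\gamma_{n-j}\gamma_n^{-1}=\tau_{n-j+1}^{-1}\cdots\tau_n^{-1}$. Then
$(\gamma_n^{-1})^*\Delta=\sum_{j=1}^n\delta_j^*H$. By part~(\ref{d1}), the lemma also
applies to $S^{-1}$. Using it with the class $2D'+H$, we see that
$\Delta-2\gamma_n^*D'$ is ample for long words. So is $\Delta-2D$, and we take the
average of the two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:split}]
List all words in order of increasing length. By Lemma~\ref{lem:seq}, the bimodule
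$\M$ is right ample if and only if
\begin{equation}\label{eq:words}
\text{for each $D$, the class $\LL^{(w)}-D$ is ample for all long words $w$.}
\end{equation}

Assume (\ref{eq:words}). Applying it to the powers of one word $w$ shows that
$\LL^{(w)}$ is $\gs_w$-ample. So $\gs_w$ is quasi-unipotent by Theorem~\ref{th:Keeler}.
Together with Lemma~\ref{lem:diverge}(\ref{d1}) and the case $D=0$, this gives
(\ref{sp3}).

Conversely, assume (\ref{sp3}). Choose an ample real class $H$ so small that
$\LL^{(w)}-H$ is ample for all words of length $m$. Apply Lemma~\ref{lem:diverge} to the
automorphisms $\gs_w$ belonging to these words. This proves (\ref{eq:words}) for words
whose length is divisible by $m$. Any other word is $vw$, with $w$ of that kind and $v$
of length less than $m$, and
\[
\LL^{(vw)}-D=\gs_v^*\bigl(\LL^{(w)}-\gs_{v*}(D-\LL^{(v)})\bigr).
\]
There are finitely many $v$, so (\ref{eq:words}) holds in general.

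Thus (\ref{sp1}) and (\ref{sp3}) are equivalent. Transposition replaces
$(\LL^{(w)},\gs_w)$ with $(\gs_{w*}\LL^{(w)},\gs_w^{-1})$, and so preserves (\ref{sp3}).
Hence (\ref{sp2}) and (\ref{sp3}) are equivalent.
\end{proof}

\section{The idealizer case}\label{S:ideal}

We begin by explaining why Question~\ref{qu:ideal} has no small counterexample. The
argument is the familiar one for complexes which are exact off a set of low
dimension; compare \cite{GLP}.

\begin{prop}\label{prop:low}
Let $\LL$ be $\gs$-ample, and let $\G$ be a coherent sheaf which is locally free
outside a closed set of dimension at most $2$. Then $\{(\G\otimes\LL_n)_{\gs^n}\}$ is
left ample. In particular, Question~\ref{qu:ideal} has a positive answer if
$\dim Z\leq2$, or if $X$ is a smooth variety of dimension at most $4$.
\end{prop}
\begin{proof}
Let $\N$ and $D$ be invertible sheaves. By Theorem~\ref{th:Keeler} and
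Lemma~\ref{lem:seq}, both $\LL_n-2D$ and $\LL_n+2(\gs^n)^*\N$ are ample for $n\gg0$.
Averaging shows that $\{\LL_n\otimes(\gs^n)^*\N\}$ is an ample sequence.

Resolve a coherent sheaf $\F$ on the left by finite direct sums $\mathcal P_j$ of
invertible sheaves, and put
$\mathcal C_j=\G\otimes\LL_n\otimes(\gs^n)^*\mathcal P_j$. For $n\gg0$, the
$\mathcal C_j$ with $j\leq\dim X$ are globally generated and have no higher cohomology.
Let $\mathcal B_j\subset\mathcal C_j$ be the boundaries, $\mathcal H_j$ the homology, and
$\mathcal K_j=\mathcal C_j/\mathcal B_j$. There are exact sequences
\[
0\to\mathcal B_j\to\mathcal C_j\to\mathcal K_j\to0,\qquad
0\to\mathcal H_{j+1}\to\mathcal K_{j+1}\to\mathcal B_j\to0 .
\]
For $j\geq0$, the support of $\mathcal H_{j+1}$ has dimension at most $2$. So for
$i\geq1$ and $j\leq\dim X$, the vanishing of $H^{i+1}(\mathcal K_{j+1})$ implies that of
$H^i(\mathcal K_j)$. Starting in degrees above $\dim X$, we find that
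$\mathcal K_0=\G\otimes\LL_n\otimes(\gs^n)^*\F$ has no higher cohomology. It is globally
generated, being a quotient of $\mathcal C_0$.

For the last claim, an ideal sheaf on a smooth variety is locally free outside a set
of codimension at least $2$.
\end{proof}

For the rest of this section, $k$ has characteristic $p>0$. The cohomology in
Theorem~\ref{th:ideal} will come from a Frobenius pullback of the Euler sequence. Such
pullbacks are a well-known source of non-vanishing; see for instance \cite{LR}.

\begin{lemma}\label{lem:frob}
Let $q$ be a power of $p$, let
\[
T=\Spec k[z_0,\dots,z_3]/(z_0^q,\dots,z_3^q),
\]
and let $Y_q\subset T\times\PP^3$ be defined by $z_0u_0+\dots+z_3u_3=0$, where the $u_i$
are the coordinates of $\PP^3$. Then for $0\leq m\leq q-4$,
\[
\dim H^1(Y_q,\OO(m))\geq\binom{q-m-1}{3}.
\]
\end{lemma}
\begin{proof}
Define vector bundles $Q$ and $Q'$ of rank $3$ on $\PP^3$ by
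\[
0\to\OO(-1)\xrightarrow{(u_i)}\OO^4\to Q\to0,\qquad
0\to\OO(-q)\xrightarrow{(u_i^q)}\OO^4\to Q'\to0 .
\]
Then $\Sym Q=\OO[z_0,\dots,z_3]/(\sum z_iu_i)$. The direct image of $\OO_{Y_q}$ on
$\PP^3$ is the quotient of $\Sym Q$ by the ideal generated by the $z_i^q$. It is graded
by degree in the $z_i$, and its summand $\mathcal T$ of degree $q$ is the cokernel of
\[
(z_0^q,\dots,z_3^q)\colon\OO^4\to\Sym^qQ .
\]
Since $\sum z_i^qu_i^q=(\sum z_iu_i)^q$, this map factors through $Q'$. On the open set
$u_j\neq0$, the induced map takes a basis of $Q'$ to the three elements $z_i^q$ with
$i\neq j$, and these are part of a monomial basis of $\Sym^qQ$. So we have an exact
sequence
\[
0\to Q'\to\Sym^qQ\to\mathcal T\to0 .
\]

Multiplication by $\sum z_iu_i$ gives a resolution
\[
0\to\Sym^{q-1}(k^4)\otimes\OO(-1)\to\Sym^q(k^4)\otimes\OO\to\Sym^qQ\to0 .
\]
Hence $(\Sym^qQ)(m)$ has no higher cohomology for $m\geq0$. It follows that
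\[
H^1(\mathcal T(m))\cong H^2(Q'(m))\cong H^3(\OO(m-q)),
\]
and the last space has dimension $\binom{q-m-1}{3}$.
\end{proof}

We will realize $Y_q$ as the intersection of $Z$ with the $n$th pullback of $W$. The
degree of $\LL_n$ on $\PP^3$ will be linear in $n$, while $q$ will be $n^2$.

Let $E$ be a supersingular elliptic curve, and let $z$ be a rational function on $E$
which is a local parameter at $0$. If $n$ is a power of $p$, the kernel $E[n]$ has
length $n^2$ and only one point. So it is the subscheme $z^{n^2}=0$ of
$\Spec\OO_{E,0}$. Put $B=E^4$, and let $z_0,\dots,z_3$ be the pullbacks of $z$ from the
four factors. Then
\begin{equation}\label{eq:kernel}
B[n]=\Spec k[z_0,\dots,z_3]/(z_0^{n^2},\dots,z_3^{n^2}).
\end{equation}
Choose an open neighborhood $U$ of $0\in B$ on which the $z_i$ are regular. Let
$Y\subset B\times\PP^3$ be the scheme-theoretic closure of the hypersurface
$\sum z_iu_i=0$ in $U\times\PP^3$.

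Let $C$ be any abelian variety, possibly a point, and fix $\tau\in C$. Set
\[
A=B\times B\times C,\qquad X=A\times\PP^4,\qquad
\gs(b,x,c,u)=(b,\,x+b,\,c+\tau,\,u).
\]
We identify $\PP^3$ with the hyperplane $u_4=0$ of $\PP^4$, and define closed
subschemes
\[
Z=\{x=0,\ c=0,\ u_4=0\},\qquad W=\{x=0,\ u_4=0,\ (b,u)\in Y\}.
\]
Thus $Z\cong B\times\PP^3$ is smooth and irreducible. Let $\I$ be its ideal sheaf. The
extra coordinate $u_4$ is there for the sake of the next lemma, in which $\OO(-1)$ is
pulled back from $\PP^4$.

\begin{lemma}\label{lem:summand}
Let $\F$ be a coherent sheaf on $A\times\PP^3$, regarded as a sheaf on $X$. Then
$\OO_Z\otimes\F(-1)$ is a direct summand of $\I\otimes\F$.
\end{lemma}
\begin{proof}
Let $\J\subset\OO_A$ be the ideal of $B\times0\times0$. Then $\I$ is the sum of the
ideals $\J\boxtimes\OO$ and $\OO_A\boxtimes u_4\OO(-1)$, whose intersection is
$\J\boxtimes u_4\OO(-1)$. So there is an exact sequence
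\[
\J\boxtimes\OO(-1)\xrightarrow{(u_4,\,-\iota)}
(\J\boxtimes\OO)\oplus(\OO_A\boxtimes\OO(-1))\to\I\to0,
\]
where $\iota$ is the inclusion. On restriction to $A\times\PP^3$, the first component
of the left map becomes zero. Therefore
\[
\I\otimes\OO_{A\times\PP^3}\cong(\J\boxtimes\OO_{\PP^3})\oplus\OO_Z(-1).
\]
Now tensor with $\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ideal}]
We have $N^1(X)=N^1(A)\oplus\mathbb Z$, so $\gs$ is quasi-unipotent by
Lemma~\ref{lem:shear}. By Theorem~\ref{th:Keeler}, every ample invertible sheaf is
$\gs$-ample.

Let $\LL$ be $\gs$-ample. Then $\{\LL_n\}$ is an ample sequence, and applying this to
the sheaves $\F\otimes\I$ shows that $\{(\I\otimes\LL_n)_{\gs^n}\}$ is right ample.
Write $\LL=\LL'\boxtimes\OO(\ell)$ with $\LL'$ invertible on $A$. Then
$\LL_n=\LL_n'\boxtimes\OO(\ell n)$, and $\ell>0$ because some $\LL_n$ is ample.

Let $n$ be a power of $p$. We have $(\gs^n)^*\OO_W=\OO_{W_n}$, where
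\[
W_n=\{x+nb=0,\ u_4=0,\ (b,u)\in Y\}.
\]
By (\ref{eq:kernel}), the scheme-theoretic intersection with $Z$ is
\[
Z\cap W_n\cong Y\times_BB[n]=Y_{n^2}.
\]
This lies over the local Artin subscheme $B[n]\times0\times0$ of $A$, on which $\LL_n'$
is trivial. So Lemma~\ref{lem:summand} shows that $\OO_{Y_{n^2}}(\ell n-1)$ is a direct
summand of $\I\otimes\LL_n\otimes\OO_{W_n}$. Once $n^2\geq\ell n+3$, we may apply
Lemma~\ref{lem:frob} with $q=n^2$ and $m=\ell n-1$. This gives the stated lower bound.

Finally, if $k$ is not algebraic over $\mathbb F_p$, we may take $C$ to be an elliptic
curve and $\tau$ a point of infinite order. The coordinate $c$ then vanishes at most
once along any orbit.
\end{proof}

\begin{remark}
Passing to a Veronese subsequence does not help. If $n=rp^e$ with $r$ prime to $p$,
the connected component of $B[n]$ at $0$ is $B[p^e]$. So $Y_{p^{2e}}$ is an open and
closed subscheme of $Z\cap W_n$, and the same $H^1$ is nonzero whenever
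$p^{2e}\geq\ell n+3$.
\end{remark}

\section{The locally free case}\label{S:free}

Now let $k$ be a field which is not algebraic over a finite field. Choose an elliptic
curve $E$ with a point $P$ of infinite order. In this section $B=E\times E$ and
$X=B\times\PP^1$. We use the commuting automorphisms
\[
g_0(x,y)=(x+P,\,y),\qquad g_1(x,y)=(x+y,\,y+P)
\]
of $B$, and the curve $Z=\{x=0\}\subset B$. All products of $g_0$ and $g_1$ are
quasi-unipotent by Lemma~\ref{lem:shear}.

A \emph{path} is a sequence of points $b_i\in B$ in which each $b_{i+1}$ is $g_0(b_i)$ or
$g_1(b_i)$. The asymmetry of our bimodule will come from the following asymmetry of
paths.

\begin{lemma}\label{lem:paths}
\leavevmode
\begin{enumerate}
\item\label{p1} A path $b_0,b_1,b_2,\dots$ has $b_i\in Z$ for only finitely many $i$.
\item\label{p2} Define $t_0=0$ and $t_{j+1}=t_j+j+2$. There is a path
$\dots,c_{-2},c_{-1},c_0$ with $c_0=0$ such that $c_{-i}\in Z$ exactly when $i$ is one of
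the $t_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b_0=(x,y)$. After $s$ steps of type $g_1$ and $t$ steps of type $g_0$, the path is
on $Z$ if and only if
\[
x+sy+\Bigl(\binom s2+t\Bigr)P=0 .
\]
For each $s$, at most one $t$ solves this. If two values of $s$ occur, then $x=\xi P$
and $y=\eta P$ in $E(k)\otimes\mathbb Q$, for some $\xi,\eta\in\mathbb Q$. All solutions
then satisfy $\xi+s\eta+\binom s2=-t\leq0$, so $s$ is bounded. This proves (\ref{p1}).

For (\ref{p2}), suppose $c_{-t_j}=(0,-jP)$. Applying $g_1^{-1}$ gives
$((j+1)P,-(j+1)P)$. Then $j+1$ applications of $g_0^{-1}$ bring us back to $Z$ for the
first time, at $(0,-(j+1)P)$.
\end{proof}

Let $u,v$ be the coordinates on $\PP^1\times\PP^1$, and consider the curve
\[
C_\infty=\{v=u^2\}\cup\{u=v^2\}
\]
of bidegree $(3,3)$. In the space $\PP^{15}$ of curves of this bidegree, the sums of a
curve of bidegree $(a,b)$ and one of bidegree $(3-a,3-b)$ form a closed set of
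dimension at most $15-a(3-b)-b(3-a)$. So the non-integral curves form a closed set of
dimension at most $12$. The lines joining $C_\infty$ to the other points of this set
sweep out a set of dimension at most $13$. We may therefore choose a pencil
$\{C_\lambda\}$ whose only non-integral member is $C_\infty$. No member of this pencil
contains a fiber of either projection.

Let $\wp\colon E\to\PP^1$ be a map of degree $2$ whose only pole is $0$. Pulling back
the pencil gives a divisor $\Gamma\subset B\times\PP^1\times\PP^1$, whose fiber over
$b=(x,y)$ is $\Gamma_b=C_{\wp(x)}$. Thus $\Gamma_b=C_\infty$ for $b\in Z$, and $\Gamma_b$
is integral for $b\notin Z$. The divisor $\Gamma$ is cut out by a section of
$M\boxtimes\OO(3,3)$, where $M$ is a globally generated invertible sheaf on $B$. The
two projections
\[
\alpha(b,u,v)=(b,u),\qquad\beta(b,u,v)=(b,v)
\]
from $\Gamma$ to $X$ are finite and flat of degree $3$.

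Fix a very ample invertible sheaf $H$ on $B$, and put
\[
\N=\bigl((M\otimes H)\boxtimes\OO(0,7)\bigr)\big|_\Gamma,\qquad
\M_j=\bigl(\alpha,(g_j\times1)\beta\bigr)_*\N,\qquad \M=\M_0\oplus\M_1 .
\]
Then $\M$ is locally free of rank $6$ on each side.

We describe its powers. For a word $w=(w_1,\dots,w_n)$ in $0$ and $1$, let
$\gamma_i=g_{w_i}\cdots g_{w_1}$, with $\gamma_0=1$. Let
$\Gamma_w\subset B\times(\PP^1)^{n+1}$ be the subscheme of points $(b,u_0,\dots,u_n)$
satisfying
\begin{equation}\label{eq:chain}
(\gamma_{i-1}(b),u_{i-1},u_i)\in\Gamma\qquad(1\leq i\leq n).
\end{equation}
Then $\M^{\otimes n}=\bigoplus_w\M_w$, where $\M_w$ is the direct image of
\begin{equation}\label{eq:Nw}
\Bigl(\bigotimes_{i=0}^{n-1}\gamma_i^*(M\otimes H)\Bigr)
\boxtimes\OO(0,7,\dots,7)\Big|_{\Gamma_w}
\end{equation}
under the pair of finite flat maps $(b,u_0)$ and $(\gamma_n(b),u_n)$ to $X$. We will
apply Lemma~\ref{lem:test} to the invertible sheaves pulled back from $B$.

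\begin{lemma}\label{lem:base}
Let $D$ be an invertible sheaf on $B$. For all sufficiently long words $w$, the sheaf
$\G=(D\boxtimes\OO)\otimes\M_w$ is globally generated and has no higher cohomology.
\end{lemma}
\begin{proof}
It suffices to show that $\G$ is $0$-regular for $\OO_X(1)=H\boxtimes\OO(1)$, that is,
$H^r(X,\G(-r))=0$ for $r=1,2,3$. This group is the cohomology of an invertible sheaf on
$\Gamma_w$. Since $\Gamma_w$ is finite over $X$, it has codimension $n$ in
$B\times(\PP^1)^{n+1}$. So that sheaf is resolved by a twist of the Koszul complex of
the $n$ equations (\ref{eq:chain}).

A subset $S\subset\{1,\dots,n\}$ contributes to this resolution a summand
$D_S\boxtimes\OO(e_0,\dots,e_n)$ in homological degree $|S|$, where
\[
D_S=D-r\gamma_n^*H+\sum_{i=0}^{n-1}\gamma_i^*H+\sum_{i\notin S}\gamma_{i-1}^*M .
\]
Here $e_0=-3$ if $1\in S$, and $e_0=0$ otherwise. For $i\geq1$ we have $e_i\geq7-6>0$.

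As $M$ is numerically effective, Corollary~\ref{cor:ends} shows that all the $D_S$ are
ample when $w$ is long. An ample invertible sheaf on an abelian variety has no higher
cohomology. By the K\"unneth formula, the summand for $S=\varnothing$ has cohomology
only in degree $0$, and the other summands only in degrees at most $1$. Hence the
hypercohomology of the resolution vanishes in positive degrees.
\end{proof}

For a vector bundle $V$ on $\PP^1$, let $\mu(V)$ be the least degree of a summand in its
splitting. So $\mu(V)\geq m$ if and only if $H^1(V(-m-1))=0$.

\begin{lemma}\label{lem:fiber}
Let $\G$ be a vector bundle on $X$. There is an $m$ such that $\G\otimes\M^{\otimes m}$
has $\mu\geq0$ on every fiber of $X\to B$.
\end{lemma}
\begin{proof}
For $b\in B$, use the two projections of $\Gamma_b$ to define
$T_bV=(\beta_*\alpha^*V)(7)$. The restriction of $\G\otimes\M_j$ to the fiber over
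$g_j(b)$ is $T_b(\G|_b)$. Moreover, $\mu(T_b\OO(e))\geq m$ if and only if
$H^1(\Gamma_b,\OO(e,6-m))=0$. We record three estimates.

First, if $b\notin Z$, then $\mu(T_bV)\geq\mu(V)+1$. Indeed, $\Gamma_b$ is an integral
curve whose dualizing sheaf has degree $6$, while $\OO(e,5-e)$ has degree $15$ on it.

Second, for any $b$, if $\mu(V)\geq0$ then $\mu(T_bV)\geq0$. This holds because
$H^1(\OO(e,6))$ and $H^2(\OO(e-3,3))$ vanish on $\PP^1\times\PP^1$ for $e\geq0$.

Third, for each $e<0$ there is an integer $\varphi(e)\leq0$ such that $\mu(V)\geq e$
implies $\mu(T_bV)\geq\varphi(e)$ for all $b$. By the second estimate, we need only
consider $V=\OO(e')$ for the finitely many $e'$ with $e\leq e'<0$. For each of them,
the bundles $T_bV$ are the restrictions to fibers of a single vector bundle on $X$, and
some twist of that bundle is globally generated.

Choose $e_0<0$ with $\mu(\G|_b)\geq e_0$ for all $b$. Given a word $w$ of length $n$ and
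a point $b$, let $S=\{\,0\leq i<n:\gamma_i(b)\in Z\,\}$, and define
\[
e_{i+1}=
\begin{cases}
0&\text{if }e_i=0,\\
e_i+1&\text{if }e_i<0\text{ and }i\notin S,\\
\varphi(e_i)&\text{if }e_i<0\text{ and }i\in S.
\end{cases}
\]
The three estimates show that $\G\otimes\M_w$ has $\mu\geq e_n$ on the fiber over
$\gamma_n(b)$.

Suppose the lemma is false. Then pairs $(w,S)$ with all $e_i<0$ occur in every length,
and there are finitely many in each length. By K\"onig's lemma, there are an infinite
word and a set $S\subset\mathbb N$ all of whose truncations occur in this way. The set
$S$ must be infinite, for otherwise the $e_i$ would reach $0$. The closed sets
\[
\{\,b\in B:\gamma_i(b)\in Z\text{ for all }i\in S\text{ with }i<n\,\}
\]
are nonempty and decrease with $n$. Since $B$ is noetherian, they have a common closed
point. The path starting at this point contradicts Lemma~\ref{lem:paths}(\ref{p1}).
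\end{proof}

\begin{prop}\label{prop:right}
The bimodule $\M$ is right ample.
\end{prop}
\begin{proof}
Let $\mathcal S$ consist of the invertible sheaves pulled back by $\pi\colon X\to B$.
Condition~(\ref{t2}) of Lemma~\ref{lem:test} is Lemma~\ref{lem:base}.

For condition~(\ref{t1}), write $\F$ as a quotient of a vector bundle $\G$, and put
$\G'=\G\otimes\M^{\otimes m}$ with $m$ as in Lemma~\ref{lem:fiber}. On each fiber of
$\pi$, the bundle $\G'$ is globally generated and has $H^1=0$. By cohomology and base
change, $\pi^*\pi_*\G'\to\G'$ is surjective. The sheaf $\pi_*\G'$ is a quotient of a
finite direct sum of invertible sheaves. Hence $\G'$, and with it
$\F\otimes\M^{\otimes m}$, is a quotient of a finite direct sum of members of
$\mathcal S$.
\end{proof}

\begin{prop}\label{prop:left}
Let $\LL$ be any invertible sheaf on $X$ and put $\M'=\M\otimes\LL_{\mathrm{id}}$. There
is a coherent sheaf $\F$ such that $H^1(X,\M'^{\otimes n}\otimes\F)\neq0$ for every
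$n\geq1$.
\end{prop}
\begin{proof}
Let $\ell$ be the degree of $\LL$ on the fibers of $X\to B$. Put $h=7+\ell$ and
$a=6|h|+2$, and let $\F$ be the sheaf $\OO(-a)$ on the fiber $\{0\}\times\PP^1$.

Fix $n$. Consider the part $b_i=c_{i-n}$, $0\leq i\leq n$, of the path in
Lemma~\ref{lem:paths}(\ref{p2}), and let $w$ be a word which produces it. Let $\Phi$ be
the fiber of $\Gamma_w$ over $b_0$. This is a one-dimensional subscheme of
$(\PP^1)^{n+1}$, finite over each factor. By (\ref{eq:Nw}), the summand of
$\M'^{\otimes n}\otimes\F$ indexed by $w$ has the same cohomology as the invertible
sheaf
\[
\mathcal A=\OO(0,h,\dots,h,h-a)|_\Phi .
\]

For $1\leq i\leq n$, let $\Lambda_i$ be $\Gamma_{b_{i-1}}$ if $b_{i-1}\notin Z$, and the
component $\{v=u^2\}$ of $\Gamma_{b_{i-1}}$ otherwise. Both projections of each
$\Lambda_i$ are finite and surjective. So the fiber product of the $\Lambda_i$ contains
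an integral curve $\Lambda\subset\Phi$, and $\Lambda$ maps onto every $\Lambda_i$. Let
$d_i>0$ be the degree of the coordinate $u_i$ on $\Lambda$. Comparing the two
projections of $\Lambda_i$ gives
\[
d_{i-1}=d_i\quad\text{if }b_{i-1}\notin Z,\qquad
d_{i-1}=d_i/2\quad\text{if }b_{i-1}\in Z.
\]
Therefore $d_{n-i}=2^{-j}d_n$ when $t_j\leq i<t_{j+1}$ and $i\leq n$, and
\[
\sum_{i=1}^nd_i\leq d_n\sum_{j\geq0}(j+2)2^{-j}=6d_n .
\]
It follows that
\[
\deg\mathcal A|_\Lambda=h\sum_{i=1}^nd_i-ad_n\leq-2d_n\leq-2 .
\]
Since $\chi(\OO_\Lambda)\leq1$, the Riemann--Roch formula gives
$H^1(\Lambda,\mathcal A|_\Lambda)\neq0$. As $\Phi$ has dimension one, this group is a
quotient of $H^1(\Phi,\mathcal A)$.
\end{proof}

Propositions~\ref{prop:right} and \ref{prop:left} complete the proof of
Theorem~\ref{th:free}.

\end{document}
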